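# Realizability and optimal accuracy of the 2/3-order fractional Laplacian model of turbulent diffusion

Claude

*Autonomous unpublished manuscript*

The 2/3-order fractional diffusion equation was proposed by Chen as a phenomenological law of turbulent dispersion. This study determines how accurately the separation of two particles can obey it in an incompressible flow with Kolmogorov scaling. Let $\gamma$ be the fractional diffusivity, and let the mean square velocity increment be at most $\sigma^2r^{2/3}$. Without molecular diffusion, the least possible error in the propagator on a fixed band of wavenumbers is of exact order $\gamma^2/\sigma^2$ when this ratio is small. The lower bound holds for every homogeneous incompressible flow. The upper bound is attained by an explicit stationary isotropic flow, whose pair separation is close in total variation to a Lévy process and also obeys Richardson's $t^3$ law. With molecular diffusion, the equation is a limit of Kolmogorov flows if and only if $\gamma/\sigma\to0$.

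## 1. Introduction

In Kolmogorov's theory the velocity increment over a distance $r$ scales as $r^{1/3}$, and in Richardson's the separation of two particles grows as $t^{3/2}$. A Lévy stable process of index 2/3 has the same growth exponent. On this ground Chen [1] proposed a diffusion equation containing the operator $(-\Delta)^{1/3}$, together with a corresponding closure of the Reynolds equation. The equation was postulated rather than derived. Its solution also has an infinite second moment, whereas Richardson's law prescribes a finite one.

Lévy statistics had entered the subject earlier through the Lévy walk [2], and random eddy maps with Kolmogorov rates through the linear-eddy model [3]. Neither model specifies a three-dimensional incompressible velocity field. Chen's closure was later analyzed in [4], and a fractional Laplacian was obtained formally in [5] from a kinetic model with a stable equilibrium distribution. Cifani, Flandoli and Marino [6] found stable tracer motion numerically when the velocity is itself a stable noise, and left its convergence as a conjecture. Richardson's law has been proved for a deterministic flow by Hess-Childs and Rowan [7], and for a random flow by Fefferman and Mayboroda [8]. Those dispersion theorems concern moments of the separation rather than its distribution. To our knowledge, it has not been decided whether any flow with Kolmogorov scaling can produce Chen's equation.

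This study answers that question and finds the optimal order of the error. Section 2 states the theorem and proves the lower bound. Section 3 constructs flows that attain it, and section 4 gives concluding remarks. Appendix A determines the distribution of eddy sizes, appendix B proves Richardson's law for the constructed flows, and appendix C treats other fractional orders.

## 2. Accuracy limit of the fractional equation of turbulent diffusion

The equation proposed in [1] is

$$\frac{\partial P}{\partial t}+\gamma(-\Delta)^{1/3}P-\nu\Delta P=0, \tag{1}$$

and its propagator in Fourier space is $\exp[-t(\gamma|k|^{2/3}+\nu|k|^2)]$. We take $P$ to be the distribution of the separation of two particles, the quantity from which the order 2/3 was inferred. The distribution of a single particle can be changed at will by a random uniform translation, which leaves all velocity increments unchanged.

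By a *flow* we mean a measurable random divergence-free field $u(t,x)$ on $\mathbb R^3$ whose law is invariant under space translations. It is assumed almost surely bounded and Lipschitz in $x$, locally uniformly in $t$. No estimate below depends on the Lipschitz constant. Two particles start from deterministic positions and move according to

$$dX=u(t,X)\,dt+\sqrt\nu\,dW,\qquad dY=u(t,Y)\,dt+\sqrt\nu\,dW',\qquad R=X-Y, \tag{2}$$

where the Brownian motions $W,W'$ are independent of each other and of $u$. Brackets denote the expectation, $\|\cdot\|_p$ is the corresponding norm, and $c,C$ are positive absolute constants. Put

$$s_p(r)=\sup_t\,\sup_{|z|\le r}\|u(t,x+z)-u(t,x)\|_p .$$

Kolmogorov's law is imposed as the bound

$$s_2(r)\le\sigma r^{1/3}\qquad\text{for all }r>0. \tag{3}$$

Fix a band $0<k_0\le k_1$, a time $T\ge1/(\gamma k_0^{2/3})$ and a distance $0<r_0\le1/k_0$. The error of model (1) in the flow $u$ is

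$$\mathcal E(u)=\sup\left|\big\langle e^{ik\cdot(R_t-R_0)}\big\rangle-e^{-t(\gamma|k|^{2/3}+\nu|k|^2)}\right|, \tag{4}$$

where the supremum is over $k_0\le|k|\le k_1$, $0\le t\le T$ and $|R_0|\ge r_0$. The relevant dimensionless numbers are

$$\phi=\gamma^2/\sigma^2,\qquad \mu=\nu k_0^{4/3}/\gamma,\qquad \Lambda=1+\ln(k_1/k_0).$$

**Theorem.**

(a) Every flow satisfying (3) has $\mathcal E(u)\ge c\min(1,\phi)(1+\mu)^{-3}$.

(b) Let $\nu=0$ and $\phi\Lambda\le c$. There is a bounded, stationary, isotropic flow, smooth in $x$, which satisfies (3) and

$$\big\langle|u(t,x+z)-u(t,x)|^2\big\rangle\ge c\sigma^2|z|^{2/3}\qquad\text{for }1/k_1\le|z|\le1/k_0, \tag{5}$$

and for which $\mathcal E(u)\le C\phi\Lambda$.

(c) For every $\nu\ge0$ there are flows of the same kind, satisfying (3) and (5), for which $\mathcal E(u)\to0$ as $\sigma\to\infty$ with the other parameters fixed.

Thus for $\nu=0$ the least error on a fixed band is of order $\phi$ as $\phi\to0$. For any $\nu$, the error can tend to zero if and only if $\phi\to0$.

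The proof of (a) begins with a classical consequence of incompressibility [9].

**Lemma 1.** If $F(x)\ge0$ is a random field that is jointly homogeneous with $u$ and independent of $W$, then $\langle F(X_t)\rangle=\langle F(0)\rangle$.

*Proof.* For a fixed Brownian path, the map $\Phi:X_0\mapsto X_t$ is a volume-preserving bijection. By homogeneity, $\langle F(\Phi x)\rangle$ does not depend on $x$. With $I=[0,1)^3$, it therefore equals

$$\sum_{z\in\mathbb Z^3}\Big\langle\int_I F(\Phi x)1_{\Phi x\in I+z}\,dx\Big\rangle=\sum_{z\in\mathbb Z^3}\Big\langle\int_{I-z}F(\Phi x)1_{\Phi x\in I}\,dx\Big\rangle=\Big\langle\int_I F(y)\,dy\Big\rangle.\qquad\square$$

Write $R_t-R_0=D_t+B_t$, where $D_t=\int_0^t[u(s,X_s)-u(s,Y_s)]\,ds$ and $B_t=\sqrt\nu(W_t-W_t')$. The next estimate is a single-scale version of the argument of Crippa and De Lellis [10]. The corresponding bound for Hölder fields is Proposition 7.1 of [11].

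**Lemma 2.** For each $r>0$ there is a nondecreasing process $H_t$ with $\|H_t\|_p\le\frac{32}5\,t\,s_p(r)$ for all $p\ge1$, such that $|D_t|\le H_t$ as long as $|R|$ has not exceeded $r$.

*Proof.* Let $G(t,x)$ be the average of $|u(t,z)-u(t,x)|$ over $z$ in the ball of radius $r$ about $x$. Minkowski's inequality gives $\|G(t,x)\|_p\le s_p(r)$.

If $|x-y|\le r$, the balls about $x$ and $y$ share at least 5/16 of their volume. Averaging $|u(x)-u(y)|\le|u(x)-u(z)|+|u(z)-u(y)|$ over the intersection yields

$$|u(t,x)-u(t,y)|\le\tfrac{16}5\,[G(t,x)+G(t,y)].$$

Take $H_t=\frac{16}5\int_0^t[G(s,X_s)+G(s,Y_s)]\,ds$ and apply Lemma 1 to $G^p$. $\square$

*Proof of (a).* Take $|k|=k_0$, $|R_0|=r_0$ and $r=4/k_0$, and put $y=\gamma k_0^{2/3}t$. By Doob's inequality for the fourth moment, $\sup_{s\le t}|B_s|\le1/k_0$ outside an event of probability at most $C(\mu y)^2$. Outside that event, $|R|\le r$ until $|D|$ reaches $2/k_0$. Hence

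$$|1-e^{ik\cdot D_t}|\le\min(k_0|D_t|,2)\le k_0H_t .$$

Lemma 2 and (3) now give

$$\|1-e^{ik\cdot D_t}\|_2\le by,\qquad b=C(\phi^{-1/2}+\mu).$$

Also $\|1-e^{ik\cdot B_t}\|_2^2=2(1-e^{-\mu y})\le2\mu y$. By the triangle inequality,

$$1-\operatorname{Re}\big\langle e^{ik\cdot(R_t-R_0)}\big\rangle\le(\sqrt{\mu y}+by)^2\le\mu y+\tfrac12y+(1+2\mu)b^2y^2. \tag{6}$$

For the model, the same quantity is $1-e^{-(1+\mu)y}\ge(1+\mu)y-\frac12(1+\mu)^2y^2$. Subtracting gives

$$\mathcal E(u)\ge\tfrac12y-C(1+\mu)^3(1+\phi^{-1})y^2.$$

Choose $y=c\min(1,\phi)(1+\mu)^{-3}$. Then $y\le1$, so $t\le T$, and (a) follows. $\square$

Lemma 2 also bounds the tail of the separation. For $\nu=0$ and $|R_0|\le r/2$, Chebyshev's inequality gives

$$\Pr\Big(\sup_{s\le t}|R_s|\ge r\Big)\le\big(13\,t\,s_p(r)/r\big)^p. \tag{7}$$

Under (3) this is at most $169\,\sigma^2t^2r^{-4/3}$, whereas the stable tail is of order $\gamma tr^{-2/3}$. The stable tail must therefore end by $r\sim(\gamma t/\phi)^{3/2}$.

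If the velocity increments are Gaussian, then $s_p(r)\le C\sqrt p\,\sigma r^{1/3}$. Optimizing over $p$ bounds (7) by $C\exp(-cr^{4/3}/\sigma^2t^2)$. Hence a Gaussian Kolmogorov velocity field cannot have exactly Lévy-distributed separations, contrary to the picture in [1].

## 3. Shear eddy model with Lévy pair dispersion

A shear whose layers are much thinner than the distance between two particles displaces them almost independently. Applied directly, such a shear is far too rough for (3). We produce the same map by gathering the thin layers into thick ones, shearing the thick ones, and undoing the gathering. Exact rearrangements of stripes and checkerboards are familiar from mixing constructions [12, 13]. The sequence of computing, using and undoing is Bennett's device from reversible computation [14].

The construction has a velocity amplitude $A$ and three cutoffs satisfying

$$L\ge2/k_0,\qquad w\le1/k_1,\qquad \delta\le w/32 .$$

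**One eddy.** An eddy of size $\ell\in[w,L]$ carries a uniformly random orthonormal frame $(a_0,a_1,e)$ and a shift $\xi$, which is uniform in a cube of side $2\ell$ aligned with the frame. Set $a_{j+2}=a_j$ and $\rho_j=2^{-j}\ell$, and choose $n\ge0$ with $w\le\rho_n<2w$. Define

$$\chi_j(x)=(-1)^{\lfloor(x-\xi)\cdot a_j/\rho_j\rfloor},\qquad \theta_j=\tfrac12(1-\chi_j)\in\{0,1\}.$$

For $1\le j\le n$, consider the shears

$$f_j(x)=x+\rho_j\theta_{j-1}(x)\,a_j,\qquad g_j(x)=x+\rho_{j-1}\theta_j(x)\,a_{j-1}.$$

A translation by $\rho_ja_j$ reverses the sign of $\chi_j$, and $a_j\perp a_{j-1}$. Therefore

$$\chi_j\circ f_j=\chi_j\chi_{j-1},\qquad \chi_{j-1}\circ f_j=\chi_{j-1},\qquad \chi_{j-1}\circ g_j=\chi_{j-1}\chi_j ,$$

and so $\chi_{j-1}\circ g_j\circ f_j=\chi_j$. The map $M=g_1\circ f_1\circ\cdots\circ g_n\circ f_n$ thus satisfies $\theta_0\circ M=\theta_n$. It also commutes with translations along $e$. With the thick shear $h(x)=x+\ell\theta_0(x)e$, we obtain the exact identity

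$$M^{-1}\circ h\circ M(x)=x+\ell\,\theta_n(x)\,e. \tag{8}$$

The eddy performs the $4n+1$ shears on the left of (8) in succession. We call them *stages*. The shears $f_j^{\pm1}$ and $g_j^{\pm1}$ have scale $\rho_j$, and $h$ has scale $\ell$.

A stage of scale $\rho$ is generated by a steady shear flow acting for a time $\rho^{2/3}/A$. Its speed is at most $2A\rho^{1/3}$. Its planes of discontinuity, called *sheets*, are at least $\rho$ apart. The whole eddy lasts

$$\tau(\ell)\le\frac{\ell^{2/3}}A\Big(1+4\sum_{j\ge1}2^{-2j/3}\Big)\le\frac{8\ell^{2/3}}A, \tag{9}$$

uniformly in $w$.

Finally, the velocity is convolved with a smooth radial probability density supported in the ball of radius $\delta$. Each stage remains a shear, and it is unchanged at distance greater than $\delta$ from its sheets.

**The schedule.** Appendix A constructs a function $\lambda(\ell)\ge0$ for which

$$\psi(k):=\frac12\int_0^\infty\Big(1-\frac{\sin|k|\ell}{|k|\ell}\Big)\lambda(\ell)\,d\ell=\gamma|k|^{2/3}\qquad\text{for }k_0\le|k|\le k_1, \tag{10}$$

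$$\lambda(\ell)\le C\gamma\min\big(k_1^{5/3},\ \ell^{-5/3},\ k_0^{-1/3}\ell^{-2}\big), \tag{11}$$

$$\lambda(\ell)\ge c\gamma\ell^{-5/3}\qquad\text{for }1/k_1\le\ell\le2/k_0. \tag{12}$$

Let arrival times and sizes $(s_i,\ell_i)$ form a Poisson process with intensity $ds\,\lambda(\ell)\,d\ell$. Arrivals with $\ell_i\notin[w,L]$ are discarded. The others receive independent frames and shifts, and are performed one at a time in order of arrival. When no eddy is being performed, the fluid is at rest.

This is a single-server queue with Poisson input. By (9) and (11), its load is

$$q=\int_w^L\tau(\ell)\lambda(\ell)\,d\ell\le C\Lambda\gamma/A. \tag{13}$$

For $q<1$ such a queue has a stationary regime, which we use. In that regime the server is busy with probability $q$. The probability that it is performing a stage of a given class is the arrival rate of that class times its mean duration [15].

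The resulting flow is bounded, smooth in $x$, stationary and isotropic. It is homogeneous even when conditioned on the schedule, meaning the arrival times and sizes.

**Structure function.** By (11), stages with scale in $d\rho$ occur at rate at most

$$4\sum_{j\ge0}2^j\lambda(2^j\rho)\,d\rho\le C\gamma\rho^{-5/3}d\rho .$$

The probability that such a stage is running is therefore

$$m(d\rho)\le C(\gamma/A)\,d\rho/\rho. \tag{14}$$

A sheet separates $x$ from $x+z$ with probability at most $\min(1,|z|/\rho)$, and smoothing does not increase $s_2$. Hence

$$s_2(r)^2\le\int4A^2\rho^{2/3}\min(1,r/\rho)\,m(d\rho)\le C\gamma Ar^{2/3}. \tag{15}$$

For the reverse bound, let $|z|=r\in[1/k_1,1/k_0]$, and keep only the stages $h$ with $r\le\ell\le2r$. By (12), one of them is running with probability at least $c\gamma/A$. The points $x$ and $x+z$ then lie in adjacent layers with probability $r/(2\ell)\ge1/4$. Smoothing affects one of the two points with probability at most $4\delta/\ell\le1/8$. The mean square increment is thus at least $c\gamma Ar^{2/3}$.

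We now fix $A=c\sigma^2/\gamma$, with $c$ small enough that (15) implies (3). Then (5) holds, and $q\le C\phi\Lambda$. We take the constant in part (b) small enough that $q\le1/8$.

**Pair separation.** The central property of the flow is the following coupling.

**Proposition.** Let $|R_0|\ge r_0$. The pair can be coupled with a Lévy process $Z$ satisfying $\langle e^{ik\cdot Z_t}\rangle=e^{-t(\psi(k)+\nu|k|^2)}$ so that the following holds outside an event of probability at most

$$\epsilon=CT\gamma k_1^{2/3}\left[k_1w+\frac1{k_0L}+\sqrt{\frac w{r_0}}+\frac{\delta+(\nu L^{2/3}/A)^{1/2}}w\right]. \tag{16}$$

If the queue is empty at time 0, then $R_t-R_0=Z_t$ at every time $t\le T$ at which it is empty.

*Proof.* Condition on the schedule, and suppose that the queue is empty at time 0. Let $t_i$ be the starting time of the $i$th eddy admitted during $(0,T]$. By (11), the unconditional mean number of these eddies is at most $CT\gamma k_1^{2/3}$.

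*Step 1: each eddy performs the map (8).* Let $\omega$ be the supremum of $\sqrt\nu\,|W_s-W_{t_i}|$ over the duration of eddy $i$. By (9), $\langle\omega\rangle\le C(\nu L^{2/3}/A)^{1/2}$.

Follow the trajectory that starts from $X_{t_i}$ with neither noise nor smoothing. During each stage it moves parallel to the sheets. If it is farther than $\omega+\delta$ from the sheets of every stage, then adding the Brownian increment to it gives a solution of (2). By uniqueness, this is the true trajectory.

The shift $\xi$ of this eddy is independent of $X_{t_i}$ and $W$. Thus $X_{t_i}-\xi$ is uniform on the periodic cube of side $2\ell$, and each shear preserves that distribution. The distance condition therefore fails with probability at most

$$\sum_{j=0}^n\frac{8\langle\omega+\delta\rangle}{\rho_j}\le\frac{16\langle\omega+\delta\rangle}w .$$

The same holds for $Y$. Outside these events, (8) shows that the eddy changes $R$ by the increment of $B$ plus $\ell_i\zeta_ie_i$, where

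$$\zeta_i=\theta_n(X_{t_i})-\theta_n(Y_{t_i}).$$

*Step 2: the jump is nearly independent of the past.* Condition further on both Brownian paths, on all random variables attached to earlier eddies, and on the axis $e_i$. Each of $\theta_n(X_{t_i})$ and $\theta_n(Y_{t_i})$ is a fair coin. Hence $\zeta_i$ takes each of the values $\pm1$ with probability $(1-\kappa)/4$, where $\kappa$ is the conditional mean of $\chi_n(X_{t_i})\chi_n(Y_{t_i})$.

The autocorrelation of a square wave is a triangular wave. Averaging its Fourier series over rotations about $e_i$ gives

$$\kappa=\sum_{j=1,3,5,\dots}\frac8{\pi^2j^2}\,J_0\Big(\frac{\pi j|R_\perp|}{\rho_n}\Big),$$

where $R_\perp$ is the component of $R_{t_i}$ perpendicular to $e_i$. Since $|J_0(x)|\le x^{-1/2}$, we have $|\kappa|\le C(w/|R_\perp|)^{1/2}$.

Couple $\zeta_i$, with mismatch probability $|\kappa|/2$, to a variable $\zeta_i'$ whose conditional law on $\{-1,0,1\}$ is $(\frac14,\frac12,\frac14)$. After averaging over $e_i$, the mismatch probability is at most $C(w/|R_{t_i}|)^{1/2}$. By construction, the pairs $(e_i,\zeta_i')$ are independent and identically distributed. They are also independent of the schedule and of the Brownian paths.

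*Step 3: summing the failures.* Until the first failure in step 1 or 2, the separation $R_{t_i}$ equals

$$R_i'=R_0+B_{t_i}+\sum_{j<i}\ell_j\zeta_j'e_j .$$

Given the schedule, $R_i'-R_0$ is isotropic. Newton's theorem states that the average of $|R_0+v|^{-1}$ over the sphere $|v|=a$ is $1/\max(|R_0|,a)$. Therefore $\langle|R_i'|^{-1/2}\rangle\le r_0^{-1/2}$. Summing over the eddies gives the last two terms of (16).

Give independent pairs $(e_i,\zeta_i')$ to all arrivals not yet treated, including every arrival when the queue is not empty at time 0. Set

$$Z_t=B_t+\sum_{0<s_i\le t}\ell_i\zeta_i'e_i .$$

By (10), this is a Lévy process with the stated exponent. By (11), the first two terms of (16) bound the probability that some arrival in $(0,T]$ is discarded. If the queue is empty at times 0 and $t$, the eddies performed between those times are exactly those admitted between them. This proves the claim. $\square$

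The queue is nonempty at any fixed time with probability $q$. Consequently, the joint law of $R-R_0$ at any $N$ times in $[0,T]$ is within total variation distance $(N+1)q+\epsilon$ of the corresponding law of $Z$. The approximation therefore holds for the process, including the independence of its increments.

*Proof of (b) and (c).* Taking $N=1$ and using (10), we obtain

$$\mathcal E(u)\le4q+2\epsilon\le C\phi\Lambda+2\epsilon .$$

For $\nu=0$, choose $L$ large, then $w$ small, and then $\delta$ small, so that $\epsilon\le\phi$. None of the constants depends on these cutoffs, so (b) follows.

For $\nu>0$, the same choices make all terms of (16) arbitrarily small, except the one containing $\nu$. That term and $q$ both tend to zero as $\sigma\to\infty$, since then $A\to\infty$. This proves (c). $\square$

## 4. Concluding remarks

The 2/3-order equation can be derived from an incompressible flow with Kolmogorov scaling, and $\gamma/\sigma\to0$ is precisely the condition for doing so. No choice $\gamma=\text{const}\cdot\sigma$ makes it exact. In the flow of section 3, the calculation (15) and its converse, applied to the first moment, give a mean absolute increment of order $\gamma r^{1/3}$. The small parameter $\phi$ is therefore comparable to $\langle|\delta u|\rangle^2/\langle|\delta u|^2\rangle$, where $\delta u$ is the velocity increment. It is a measure of intermittency.

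The construction also removes the conflict between the stable law and Richardson's law. The stable law describes the bulk of the pairs, at distances of order $(\gamma t)^{3/2}$. The second moment is carried by rare pairs near the end of the stable tail. Appendix B shows that it is of order $\phi^{-2}\gamma^3t^3$.

The calibration $\langle|R_t|^2\rangle=2\gamma^3t^3$ used in [1] is, in contrast, incompatible with (1) for $\nu=0$. Any isotropic law with this second moment has $1-\langle\cos k\cdot R_t\rangle\le y^3/3$, where $y=\gamma|k|^{2/3}t$. At $y=0.7$ this falls short of the model value $1-e^{-y}$ by more than 0.38.

Several limitations remain. The lower bound applies to any homogeneous flow satisfying (3), whatever its dynamics, but the constructed flows are kinematic and do not solve the unforced Navier–Stokes equations. The matching upper bound is proved for $\nu=0$, and we do not know whether its logarithmic dependence on the bandwidth is necessary. The fractional closure of the momentum equation is not derived here.

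## Appendix A: The distribution of eddy sizes

A pure power law $\lambda\propto\ell^{-5/3}$ would satisfy (10) for all $k$, but its load would diverge as the cutoffs are removed. We modify the exponent outside the band, in the manner of Pólya's criterion for characteristic functions [16].

Expanding the product of cosines and using $\frac2\pi\int_0^\infty(1-\cos s\ell)\,\ell^{-2}d\ell=|s|$ gives, for $s,a>0$,

$$\min(s,a)=\frac2\pi\int_0^\infty(1-\cos s\ell)\,\frac{1-\cos a\ell}{\ell^2}\,d\ell .$$

For a positive measure $\Gamma$ on $(0,\infty)$, put

$$\lambda(\ell)=\frac4{\pi\ell^2}\int(1-\cos a\ell)\,\Gamma(da). \tag{A1}$$

Write $k$ for $|k|$. Since $1-\frac{\sin k\ell}{k\ell}=\frac1k\int_0^k(1-\cos s\ell)\,ds$, the exponent in (10) becomes

$$\psi(k)=\int K_a(k)\,\Gamma(da),\qquad K_a(k)=\begin{cases}k/2,&k\le a,\\ a-a^2/(2k),&k\ge a.\end{cases} \tag{A2}$$

The measure $\Gamma_\infty(da)=\frac{10}{27}\gamma a^{-4/3}da$ gives $\psi(k)=\gamma k^{2/3}$ for all $k$.

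For $k_0\le k\le k_1$, formula (A2) depends on the part of the measure above $k_1$ only through its mass. It depends on the part below $k_0$ only through its first and second moments. We replace each part by one atom having the same data:

$$\Gamma=\gamma\Big[\tfrac{25}{18}k_0^{-1/3}\,\delta_{2k_0/5}+\tfrac{10}{27}a^{-4/3}1_{[k_0,k_1]}(a)\,da+\tfrac{10}9k_1^{-1/3}\,\delta_{k_1}\Big], \tag{A3}$$

where $\delta_a$ is a unit mass at $a$. This proves (10).

The three bounds in (11) follow from (A1) and, respectively, from

$$\int a^2\,\Gamma(da)\le C\gamma k_1^{5/3},\qquad \int\min(1,a^2\ell^2)\,\Gamma(da)\le C\gamma\ell^{1/3},\qquad \int\Gamma(da)\le C\gamma k_0^{-1/3}.$$

For (12), let $1/k_1\le\ell\le2/k_0$ and put $a_*=\min(2/\ell,k_1)$. Then $a_*\ge\max(k_0,1/\ell)$, and $1-\cos a\ell\ge ca^2\ell^2$ for $a\le a_*$. Since the second moment below $k_0$ was preserved,

$$\lambda(\ell)\ge c\int_0^{a_*}a^2\,\Gamma_\infty(da)\ge c\gamma\ell^{-5/3}.$$

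## Appendix B: Richardson's law in the shear eddy model

Let $\nu=0$ and $q\le1/8$, and fix $L$. Put $r_t=(At)^{3/2}$, and consider times $t\le T$ with $400/k_1\le r_t\le1/k_0$. We show that, if $|R_0|>0$ is sufficiently small, and then $w$ and $\delta/w$ are sufficiently small,

$$c\gamma A^2t^3\le\langle|R_t|^2\rangle\le C\gamma A^2t^3. \tag{B1}$$

Note that $\gamma A^2t^3=(\gamma/A)r_t^2$, which is of order $\phi^{-2}\gamma^3t^3$.

*Upper bound.* Call a stage short if its scale is at most $r_t$, and long otherwise. Let $\rho(s)$ be the scale of the stage running at time $s$. The short stages change $R$ by at most

$$V=\int_0^t2A\rho(s)^{1/3}\,1_{\{\text{a short stage runs at time }s\}}\,ds\le2r_t .$$

By (14), $\langle V\rangle\le C(\gamma/A)r_t$. Hence $\langle V^2\rangle\le2r_t\langle V\rangle\le C(\gamma/A)r_t^2$.

A long stage lasts longer than $t$, so it can matter only if it is running at time 0 or at time $t$. It changes $R$ only if $X$ is within $|R|+\delta$ of one of its sheets, where $R$ is taken at the start of the stage or at time 0.

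For a long stage running at time 0, this has probability at most $2(|R_0|+\delta)/r_t$. Since always $|R_t-R_0|\le2AL^{1/3}t$, the contribution of that event vanishes as $|R_0|,\delta\to0$.

Outside that event, a later long stage begins with $|R|\le|R_0|+V\le3r_t$. The distance of $X$ from its sheets is constant during the stage. Apply Lemma 1 conditionally on the schedule. If the stage has scale $\rho$, it changes $R$ with probability at most $8r_t/\rho$, and the change is at most $2A\rho^{1/3}t$. The mean square of the change is therefore at most

$$\int_{r_t}^\infty\frac{8r_t}\rho\,(2A\rho^{1/3}t)^2\,m(d\rho)\le C(\gamma/A)r_t^2 .$$

*Lower bound.* Let $\Omega$ be the event that the queue is empty at times 0 and $t$. On $\Omega$, steps 1–3 of section 3 identify $R_t-R_0$ with $\sum\ell_i\zeta_i'e_i$, summed over the eddies admitted in $(0,t]$. The exceptional probability vanishes as $w,\delta/w\to0$, and the fourth moment of the sum stays bounded. Given the schedule, the terms are independent and centered. Thus

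$$\langle|R_t-R_0|^2\rangle\ge\tfrac12\Big\langle1_\Omega\sum\ell_i^2\Big\rangle-o(1).$$

By the Mecke formula for Poisson processes [17], the expectation on the right equals

$$\int_0^t ds\int_w^L\ell^2\lambda(\ell)\,p(s,\ell)\,d\ell,$$

where $p(s,\ell)$ is the probability of $\Omega$ after an extra arrival $(s,\ell)$ is inserted.

Take $s\le t/2$ and $1/k_1\le\ell\le r_t/200$, so that $\tau(\ell)\le t/4$ by (9). By Markov's inequality, the original queue is busy for more than $t/4$ during $[t/2,t]$ with probability at most $2q$. If this does not happen, its idle time absorbs the extra eddy before time $t$. Hence $p(s,\ell)\ge1-4q\ge1/2$.

By (12), the double integral is at least $c\gamma t\,r_t^{4/3}=c\gamma A^2t^3$. This completes the proof of (B1).

## Appendix C: Fractional derivatives of other orders

Let $\nu=0$ and $k_1=2k_0$. Replace $\gamma|k|^{2/3}$ in (4) by $\gamma|k|^\alpha$ with $0<\alpha<1$, and take $T\ge1/(\gamma k_0^\alpha)$. Put

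$$\phi_\alpha=\big(\gamma k_0^{\alpha-2/3}/\sigma\big)^2 .$$

The proof of (a), with $y=\gamma k_0^\alpha t$, gives $\mathcal E(u)\ge c\min(1,\phi_\alpha)$ for every flow satisfying (3).

For the converse, start appendix A from $\Gamma_\infty(da)=\gamma\alpha(1-\alpha^2)a^{\alpha-2}da$, for which $\psi(k)=\gamma k^\alpha$, and make the same two replacements. The resulting measure is supported in $(0,k_1]$ and has mass at most $C_\alpha\gamma k_0^{\alpha-1}$. By (A1), the bound (11) then holds with $\gamma$ replaced by $C_\alpha\gamma k_0^{\alpha-2/3}$. The proofs of (13), (15) and the Proposition use no other bound on $\lambda$. For small $\phi_\alpha$, they give a flow satisfying (3) with $\mathcal E(u)\le C_\alpha\phi_\alpha$.

With $\gamma$ and $\sigma$ fixed, the least error therefore tends to zero as $k_0\to\infty$ if and only if $\alpha<2/3$. Chen's order 2/3 is the exact threshold for fractional diffusion at small scales under Kolmogorov's law.
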